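\documentclass[aps,pra,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sJ}{\mathsf J}

\begin{document}

\title{Vortices of arbitrary charge without stirring in coupled ring resonators with gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two ring waveguides with linear gain and nonlinear loss, joined by one local coupler that can only be switched on and off. Earlier simulations showed that such switching can leave a vortex of unit charge in one ring. We prove that it can leave any prescribed pair of charges $(m,n)$, and that one fixed, sufficiently large coupling strength serves for all pairs. The result holds for the full partial differential equations, for every positive gain and loss, and for a class of couplers that includes the Gaussian one. The admissible initial states form an explicit open and dense set, which contains arbitrarily small perturbations of the uniform state. The vortices are permanent and exponentially stable.
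\end{abstract}

\maketitle

\section{Introduction}

Coupled rings with gain and loss model optical microresonators, polariton condensates and annular atomic traps. Each ring supports circulating states with any integer topological charge. It is natural to ask which of them can be prepared when nothing in the device rotates.

For uniform coupling, modulational instability can produce equal charges in the two rings~\cite{Hung}, as well as chaos~\cite{Zegadlo}. Ramaniuk \emph{et al.}~\cite{Ramaniuk} found numerically that a Gaussian coupler, turned off at a suitable moment, leaves a unit vortex in one ring and none in the other. Two coupling spots were simulated in~\cite{Cuong}. Other recent schemes use synthetic fluxes~\cite{Perez} or additional pump pulses~\cite{Schneider}.

Arbitrary changes of charge have been proved possible for a single conservative ring~\cite{DN,Nersesyan}. They use three independently driven potentials, $1$, $\cos x$ and $\sin x$, with amplitudes of unrestricted sign and size. Such potentials can stir the field. Related results for a Ginzburg--Landau equation are given in~\cite{Zeng}.

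Here we keep the device of~\cite{Ramaniuk}, with one immobile, mirror-symmetric coupler and a two-position switch. We show that it produces \emph{every} pair of charges, at a coupling strength that does not depend on the pair (Theorem~\ref{main}). A short pulse first spreads the field over many modes, which makes the dynamics effectively linear. Weak modulation then gives the desired mode a lead in each ring, and mode competition removes the others.

The model is formulated in Sec.~\ref{model} and mode competition is treated in Sec.~\ref{stat}. The two driven regimes are analyzed in Secs.~\ref{pulse} and~\ref{weak}. The main theorem is proved in Sec.~\ref{vortex}, and its practical limits are discussed in Sec.~\ref{exper}.

\section{The model}\label{model}

The fields are $2\pi$-periodic in $x$ and obey
\begin{equation}\label{eq}
i\partial_t\psi_\alpha=-\partial_x^2\psi_\alpha+i\gamma\psi_\alpha+(1-i\Gamma)|\psi_\alpha|^2\psi_\alpha+u(t)J(x)\psi_{3-\alpha},\qquad\alpha=1,2,
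\end{equation}
with $\gamma,\Gamma>0$ and initial data in $H^1$. A \emph{protocol} is a bounded, piecewise continuous function $u\ge0$ that vanishes after a finite time. Its \emph{strength} is $\sup u$.

We assume that $J$ is positive, even and smooth on $[-\pi,\pi]$, with $J'<0$ on $(0,\pi)$. We also assume that $J''$ has exactly one zero $x_*$ in $[0,\pi]$, that this zero is simple, and that $x_*\ne0,\pi/2,\pi$. The profile of~\cite{Ramaniuk},
\[
J(x)=\frac{1}{\sqrt\pi\,w}e^{-x^2/w^2},\qquad x_*=w/\sqrt2,
\]
qualifies for $0<w<\sqrt2\pi$, $w\neq\pi/\sqrt2$. This covers both the narrow ($w=0.01$) and the broad ($w=1$) case studied there. The periodic extension of $J$ is in $H^1$, so its Fourier coefficients $\hat J_k$ are summable. From $\pi k\hat J_k=-\int_0^\pi J'\sin kx\,dx$ and $|\sin kx|<k\sin x$ we get
\begin{equation}\label{Jk}
|\hat J_k|<\hat J_1\qquad(k\ge2).
\end{equation}

Put $\rho=\sqrt{\gamma/\Gamma}$ and $\kappa=\Gamma+i$. An uncoupled ring has the vortex solutions
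\begin{equation}\label{pw}
\psi=\rho\,e^{i[mx-(m^2+\rho^2)t+\varphi]},\qquad m\in\Z .
\end{equation}
A protocol \emph{leads to} $(m,n)$ if $\psi_1$ and $\psi_2$ converge exponentially in $H^1$ to such solutions, with charges $m$ and $n$. The convergence is then uniform in $x$, so the winding numbers are $m$ and $n$ at all late times.

Write $\psi_\alpha=\sum_kc^\alpha_k(t)e^{ikx-ik^2t}$ and $M_\alpha=\|c^\alpha\|_2^2$, where $\|\cdot\|_q$ is the $\ell^q$ norm. Then
\begin{equation}\label{modes}
\dot c^\alpha_k=(\gamma-2\kappa M_\alpha+\kappa|c^\alpha_k|^2)c^\alpha_k-\kappa R_k(c^\alpha)-iu\,(\sJ(t)c^{3-\alpha})_k .
\end{equation}
Here $R(c)=R(c,c,c)$ and
\[
R_k(f,g,h)=\sum_{a,b\ne0}e^{2iabt}f_{k+a}\,\bar g_{k+a+b}\,h_{k+b},\qquad \sJ_{kl}(t)=\hat J_{k-l}e^{i(k^2-l^2)t}.
\]
The norm of $\sJ(t)$ on every $\ell^q$ is at most $\|\hat J\|_1$. The total mass $\mathcal M=M_1+M_2$ stays bounded, because (\ref{eq}) gives $\dot{\mathcal M}\le2\gamma\mathcal M-\Gamma\mathcal M^2$.

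We also use the combinations $\phi_\sigma=(\psi_1+\sigma\psi_2)/2$, $\sigma=\pm$, with amplitudes $y^\sigma$, so that $c^{1,2}=y^+\pm y^-$. Keeping only the coupling term in (\ref{modes}) gives the linear system
\begin{equation}\label{lin}
\dot y^\sigma=-i\sigma u(t)\sJ(t)y^\sigma .
\end{equation}

\section{Stationary solutions and their basins}\label{stat}

By (\ref{modes}), a mode saturates the gain of the other modes twice as strongly as its own. In Lamb's laser theory~\cite{Lamb} this makes the strongest mode win. We need that conclusion for the full equation, including the mixing term $R$, when the mass is not small.

\begin{theorem}\label{select}
For an uncoupled ring, the set of data that converge exponentially to a vortex of charge $m$ is open in $H^1$. For every $B\ge1$ and $0<r<1$ there is $\eps_*>0$, independent of $m$, such that this set contains all $H^1$ data with
\[
B^{-1}\le M\le B,\qquad|c_m|\le\eps_*,\qquad|c_k|\le r|c_m|\quad(k\ne m).
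\]
\end{theorem}

We first estimate $R$, adapting the Fourier--Lebesgue method of Gr\"unrock and Herr~\cite{GH}. Let $\lambda=19/20$, $\theta=1/40$ and $\langle\nu\rangle=1+|\nu|$. For a function of time, set $\|g\|_Y=\|\langle\nu\rangle^\lambda\hat g(\nu)\|_{L^8}$. On an interval $I=[t_0,t_0+T]$ we take the infimum over extensions. Since $\lambda>7/8$, we have $\|\hat g\|_{L^1}\le C\|g\|_Y$, so $Y$ is an algebra of bounded continuous functions.

Let $[f]_q$ be the $\ell^q$ norm of the sequence $\|f_k\|_Y$, and let $\int$ denote the primitive that vanishes at $t_0$. A \emph{weight} $W_k$ is one of $1$, $1-\delta_{k0}$, $|k|$, $\langle k\rangle$. Each satisfies $W_{k_1-k_2+k_3}\le W_{k_1}+W_{k_2}+W_{k_3}$.

\begin{lemma}\label{est}
Let $q\in\{2,8,\infty\}$ and $p=\min(q,8)$. With constants that are uniform for bounded $T$,
\begin{align}
\Big[W\!\int\! R(f,g,h)\Big]_q&\le C\big([Wf]_q[g]_p[h]_p+[f]_p[Wg]_q[h]_p+[f]_p[g]_p[Wh]_q\big),\label{tri}\\
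\sup_I\Big\|\int\! R(f,g,h)\Big\|_2&\le C[f]_2[g]_8[h]_8 .\label{end}
\end{align}
In (\ref{end}) the index $2$ may be placed on any argument. If $\mathcal M(t_0)\le B$ and $u\le B$, the solution of (\ref{modes}) satisfies
\begin{equation}\label{apr}
[Wc]_q\le C(B,T)\|Wc(t_0)\|_q
\end{equation}
for $W=1$. If $u=0$, this holds for every weight and for each ring separately.
\end{lemma}

\begin{proof}
Splitting $H$ into frequencies $|\nu|\le1$ and $|\nu|>1$ gives $\|\int H\|_Y\le C\|\langle\nu\rangle^{\lambda-1}\hat H\|_{L^8}$. In particular, by the Hausdorff--Young inequality,
\begin{equation}\label{short}
\Big\|\int H\Big\|_Y\le CT^{7/8}\sup_I|H|.
\end{equation}
An integer $n\ne0$ has $O(|n|^{8\theta/7})$ divisors. Since $\frac87(\lambda-2\theta)>1$ and $|n|\le\langle\nu\rangle\langle\nu-2n\rangle$,
\[
\sum_{a,b\ne0}\frac{|ab|^{8\theta/7}}{\langle\nu-2ab\rangle^{8\lambda/7}}\le C\sum_n\frac{|n|^{16\theta/7}}{\langle\nu-2n\rangle^{8\lambda/7}}\le C\langle\nu\rangle^{16\theta/7}.
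\]
H\"older's inequality in $(a,b)$ and the identity $2\theta=1-\lambda$ now give
\begin{equation}\label{key}
\Big\|\int\sum_{a,b\ne0}e^{2iabt}g_{ab}\Big\|_Y\le C\Big(\sum_{a,b\ne0}|ab|^{-8\theta}\|g_{ab}\|_Y^8\Big)^{1/8}.
\end{equation}
Take $g_{ab}=f_{k+a}\bar g_{k+a+b}h_{k+b}$, distribute the weight, and bound the last sum by the $\ell^p$ norm in $(a,b)$. Its $p$th power is a triple convolution, so Young's inequality gives (\ref{tri}). If only the terms with $|ab|>L$ are kept, we gain a factor $L^{-\theta}$.

The Fourier transform of the indicator of $[t_0,t]$ is $O(\langle\nu\rangle^{-1})$. Hence, for $\Omega\neq0$,
\[
\Big|\int e^{i\Omega t}g\Big|\le C\|\langle\nu\rangle^{-\lambda}\langle\nu+\Omega\rangle^{-1}\|_{L^{8/7}}\|g\|_Y\le C|\Omega|^{-\lambda}\|g\|_Y .
\]
Thus $|\int R_k|\le C\sum|ab|^{-\lambda}\|f_{k+a}\|_Y\|g_{k+a+b}\|_Y\|h_{k+b}\|_Y$. Regard this as a positive matrix acting on any one argument. Since $|ab|^{-\lambda}\in\ell^{8/7}$, its row and column sums are at most $C$ times the product of the $\ell^8$ norms of the other two. Schur's test gives (\ref{end}).

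For (\ref{apr}), consider the integral form of (\ref{modes}) on an interval of length $\tau$. Use (\ref{key}) for the terms of $R$ with $|ab|>L$, and (\ref{short}) for everything else. In the norm $[W\cdot]_q$ the integral is bounded by
\[
C(1+[c]_2^2)(L^{-\theta}+C_L\tau^{7/8})[Wc]_q ,
\]
and differences satisfy the analogous bound in $[\cdot]_2$. Take $L$ large and then $\tau$ small, depending on $B$. The integral map is then a contraction on a ball of $[\cdot]_2$, and it preserves the closed sets (\ref{apr}). The case $W=\langle k\rangle$, $q=2$ is allowed even for $u\ne0$, because $J\in H^1$. The fixed point is therefore the $H^1$ solution, and this solution is global. Overlapping intervals and a smooth partition of unity extend (\ref{apr}) to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{select}]
For $u=0$, Eq.~(\ref{modes}) is invariant under shifts of $k$, so we take $m=0$. Let $c^\perp$ be $c$ with its zeroth entry removed.

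\emph{Step 1: data close to the vortex in $L^2$.} (See~\cite{Hung} for linear stability, and~\cite{Shakarov} for a related nonlinear result without gain.) Let $D=||c_0|-\rho|+\|c^\perp\|_2$ be small at $t=0$, and fix $T$. Every term of $R$ has at least two factors from $c^\perp$, except the terms $e^{2ik^2t}c_0^2\bar c_{-k}$ with $k\ne0$.

By (\ref{tri}), (\ref{apr}) and Gronwall's inequality, $c_0$ follows $\dot c_0=(\gamma-\kappa|c_0|^2)c_0$ up to $O_T(D^2)$. In particular $c_0=c_*+O_T(D)$ with $c_*=\rho e^{i\varphi-i\rho^2t}$. Likewise $Wc^\perp$ follows the linearized equation up to $O_T(D\|Wc^\perp(0)\|_2)$ in $\ell^2$.

For $z=\sum_{k\ne0}c_ke^{ikx-ik^2t}/c_*$, the linearized equation is $z_t=iz_{xx}-\kappa\rho^2(z+\bar z)$. The Fourier coefficients $p_k,q_k$ of $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$ obey
\[
\dot p_k=k^2q_k-2\gamma p_k,\qquad\dot q_k=-(k^2+2\rho^2)p_k .
\]
After a bounded rescaling of $q_k$, these are oscillators with a common damping and frequencies at least $1$. They decay exponentially, uniformly in $k\ne0$.

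Choose $T$ large and then $D$ small. The time-$T$ map at least halves both $D$ and $\||k|c\|_2$. The increments of $c_0e^{i\rho^2t}$ are $O(D)$ and hence summable. This proves exponential convergence in $H^1$. Openness of the basin follows from continuous dependence on the data.

\emph{Step 2: one large mode and many small ones.} Fix $\bar\eps,B'>0$, and suppose $|c_0|\ge\bar\eps$, $M\le B'$ and $\|c^\perp\|_\infty\le\eta$. On $[0,T]$ we have $[c^\perp]_8\le C\eta^{3/4}$. Every term of $R$ has a factor from $c^\perp$, so (\ref{end}) gives $\|\int R\|_2\le C\eta^{3/4}$. Up to $O_T(\eta^{3/4})$ in $\ell^2$, the solution therefore follows
\[
\dot c_0=(\gamma-2\kappa M+\kappa|c_0|^2)c_0,\qquad\dot c^\perp=(\gamma-2\kappa M)c^\perp .
\]
For this system the fraction $s=|c_0|^2/M$ obeys
\[
\dot s=2\Gamma Ms^2(1-s),\qquad\dot M=2M[\gamma-\Gamma M(2-s^2)].
\]
So $M$ stays between positive constants, and $(s,M)\to(1,\rho^2)$ uniformly over the data considered. Taking $T$ large and then $\eta$ small brings us to Step 1.

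\emph{Step 3: competition among small modes.} The mass never exceeds $B'=\max(B,2\rho^2)$. The constants below do not depend on the small threshold $\bar\eps$. Consider a period $[0,2\pi]$ that starts with $|c_0|=\|c\|_\infty=\eps\le\bar\eps$. Put $G=\exp\int(\gamma-2\kappa M)$, $g=|G|^2$, $d=c/G$ and $d^0=c(0)$. Then
\begin{equation}\label{d}
d_k=d^0_k+\kappa\int g\,\big(|d_k|^2d_k-R_k(d)\big).
\end{equation}
By (\ref{short}), $G^{\pm1}$ are bounded in $Y$. Also $\|d^0\|_8\le C\eps^{3/4}$. Lemma~\ref{est} gives
\begin{equation}\label{first}
[W(d-d^0)]_q\le C\eps^{3/2}\|Wd^0\|_q\quad(q=8,\infty),\qquad\sup_t\|d-d^0\|_2\le C\eps^{3/2}\|d^0\|_2 .
\end{equation}

Let $\zeta$ be the maximum of $|\gamma-2\Gamma M|$ over the period, so that $\|g-1\|_Y\le C\zeta$. Replace $g$ by $1$ and $d$ by $d^0$ in the integral (\ref{d}). The term $R(d^0)$ then integrates to zero over the period. We estimate the error of the replacement by (\ref{tri}) and (\ref{end}), placing $d-d^0$ in $\ell^8$ in the latter. With $\delta=\eps^3+\zeta\eps^{3/2}$ this gives
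\begin{equation}\label{map}
d_k(2\pi)=(1+2\pi\kappa|d^0_k|^2)d^0_k+E_k,\qquad\|WE\|_\infty\le C\delta\|Wd^0\|_\infty,\quad\|E\|_2\le C\delta\|d^0\|_2 .
\end{equation}

To control $\zeta$, integrate $(1/g)^{\displaystyle\cdot}=-2\gamma/g+4\Gamma\|d\|_2^2$ using (\ref{first}). For $h=\gamma/(2\Gamma M)$ we obtain
\[
h(t)=\big[1+(h(0)-1)e^{-2\gamma t}\big]\big(1+O(\eps^{3/2})\big).
\]
Label successive periods by $n$, and put $\Sigma_n=\sum_{j<n}\eps_j^2$. As long as $\eps_n\le\bar\eps$, we have
\[
|h_{n+1}-1|\le e^{-2\pi\gamma}|h_n-1|+C\eps_n^{3/2},\qquad\zeta_n\le C(|h_n-1|+\eps_n^{3/2}).
\]
Hence $M_n\ge1/C$. Summing the geometric series and using $2\eps_j^{3/2}\eps_l^{3/2}\le\eps_j^3+\eps_l^3$ gives $\sum_{j<n}\delta_j\le C\bar\eps(1+\Sigma_n)$.

Let $r_n=\|c^\perp\|_\infty/|c_0|$ and $s_n=|c_0|^2/M$ at time $2\pi n$. The factor $G$ cancels in both. Since $\sum|c_k|^4/M\le(r_n^2+s_n)\eps_n^2$, Eq.~(\ref{map}) yields
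\begin{gather*}
r_{n+1}\le r_n\exp[-2\pi\Gamma(1-r_n^2)\eps_n^2+C\delta_n],\\
4\pi\Gamma(1-r_n^2-s_n)\eps_n^2-C\delta_n\le\log(s_{n+1}/s_n)\le4\pi\Gamma\eps_n^2+C\delta_n .
\end{gather*}
Here $s_n\le C\bar\eps^2$. Fix $\bar\eps$ small enough. Induction gives $r_n\le(1+r)/2$ and, for some $b>0$,
\begin{equation}\label{race}
r_n\le e^{-b\Sigma_n},\qquad b\Sigma_n-1\le\log(s_n/s_0)\le C\Sigma_n+1,
\end{equation}
up to and including the first $n$ with $\eps_n>\bar\eps$.

Such an $n$ exists. Otherwise the lower bound in (\ref{race}) keeps $\eps_n$ away from zero, so $\Sigma_n\to\infty$, which contradicts $s_n\le1$. At this $n$ we have $s_n/s_0\ge\bar\eps^2/(C\eps_*^2)$. By (\ref{race}), $r_n$ is as small as we wish when $\eps_*$ is small. Step 2 then applies.
\end{proof}

\section{Short pulse dynamics}\label{pulse}

An ideal pulse of area $A$ multiplies $\phi_\sigma$ by $e^{-i\sigma AJ}$. A wave of large charge $P$ passes the coupler at speed $2P$, so a single pulse would have to be shorter, and stronger, as $P$ grows. We avoid this by switching on only when the wave has completed a whole number of turns. For $0<\delta\le1$ and integers $P,Q$, let
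\[
S_\delta=\{t\in[0,\delta]:\ |e^{2iPt}-1|\le\delta,\ |e^{2iQt}-1|\le\delta\}.
\]
Uniformly in $P$ and $Q$,
\begin{equation}\label{bohr}
|S_\delta|\ge\delta^3/C .
\end{equation}
This is Dirichlet's box argument. Cover the two-torus by $O(\delta^{-2})$ closed squares of side $\delta$. The point $(2Pt,2Qt)$ lies in one of them for a set of $t\in[0,\delta]$ of measure at least $\delta^3/C$. Translating this set so that it starts at $0$ gives a subset of $S_\delta$.

\begin{lemma}\label{kick}
Fix $A,\eta>0$ and two-component fields $f,g\in H^1$. There is $U$ with the following property. For all integers $P,Q$, some protocol of strength at most $U$ takes $\psi=e^{iPx}f+e^{iQx}g$ to amplitudes $y^\sigma$ that are within $\eta$, in $\ell^1$, of the Fourier coefficients of $e^{-i\sigma AJ}\phi_\sigma$.
\end{lemma}

\begin{proof}
Take $u=A/|S_\delta|$ on $S_\delta$ and $u=0$ elsewhere, and stop at $t=\delta$. The Fourier coefficients $\tilde y^\sigma$ of $\exp(-i\sigma J\int u)\phi_\sigma(0)$ solve (\ref{lin}) with $\sJ(0)$ in place of $\sJ(t)$. They are sums of translates, by $P$ and by $Q$, of sequences in a fixed compact subset of $\ell^1$. For $X\in\{P,Q\}$, $k=X+j$ and $l=X+j'$,
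\begin{equation}\label{gal}
k^2-l^2=2X(j-j')+j^2-j'^2 .
\end{equation}
On $S_\delta$ this gives $|e^{i(k^2-l^2)t}-1|\le(|j-j'|+|j^2-j'^2|)\delta$. So $\|(\sJ(t)-\sJ(0))\tilde y^\sigma\|_1\to0$ on $S_\delta$ as $\delta\to0$, uniformly in $P,Q$. The other terms of (\ref{modes}) are bounded on bounded subsets of $\ell^1$ and contribute $O(\delta)$. Since $\int u=A$, Gronwall's inequality gives the approximation for some $\delta$ independent of $P,Q$. The strength is bounded by (\ref{bohr}).
\end{proof}

A pulse of large area creates two caustics in the spectrum. Put $v=-J'(x_*)$ and $\Phi(x)=x+J(x)/v$, so that $\Phi'(x_*)=\Phi''(x_*)=0$. From now on the integer $N$ runs through a fixed infinite set along which $e^{iN\Phi(x_*)}\to1$. Such a set exists by recurrence of circle rotations. We set
\[
A=N/v,\qquad\eps_N=\mathrm{Ai}(0)\,\big(N|\Phi'''(x_*)|/2\big)^{-1/3}.
\]

\begin{lemma}\label{caustic}
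Let $f\in H^1$, and let $\eps_Ny_k$ be the Fourier coefficients of $e^{-i\sigma AJ}f$. As $N\to\infty$, $\|y\|_\infty$ stays bounded, and $y_k\to0$ uniformly on $||k|-N|\ge\delta N$ for each $\delta>0$. For fixed $j\in\Z$ and $\chi=\pm1$,
\begin{equation}\label{seed}
y_{\chi(N+j)}\to f(\sigma\chi x_*)\,e^{-i\sigma jx_*}.
\end{equation}
\end{lemma}

\begin{proof}
We use van der Corput's lemma~\cite{Stein}: if $|\Psi^{(p)}|\ge L$ on an interval, with $\Psi'$ monotone when $p=1$, then $|\int e^{i\Psi}g|\le C_pL^{-1/p}(\sup|g|+\int|g'|)$. Take $\Psi=-\sigma AJ-kx$. Use $p=2$ away from $\pm x_*$. Near $\pm x_*$ use $p=3$ in general, and $p=1$ on each side if $||k|-N|\ge\delta N$. This proves the first two claims.

The substitution $x\to\sigma\chi x$ gives
\[
\eps_Ny_{\chi(N+j)}=\frac1{2\pi}\int_{-\pi}^\pi e^{-i\sigma N\Phi}g\,dx,\qquad g=e^{-i\sigma jx}f(\sigma\chi x).
\]
The region $|x-x_*|>\delta$ contributes $O_\delta(N^{-1/2})$. In the remaining region, replacing $g$ by $g(x_*)$ costs $CN^{-1/3}\int_{|x-x_*|<\delta}|g'|$. The stationary phase formula at a cubic point~\cite{Stein} gives $\eps_Ng(x_*)+o(\eps_N)$ for what is left. Let $\delta\to0$.
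\end{proof}

\section{Weak coupling dynamics}\label{weak}

In this section we consider sequences of solutions and omit the sequence index. A field spread over many modes acts nonlinearly only through its mass, as is familiar for the conservative equation~\cite{OS}. With two rings we must also show that their masses remain equal.

\begin{lemma}\label{clamp}
Fix $T$ and $B$, and let $0\le u\le1$. Suppose that at the initial time $B^{-1}\le\mathcal M\le B$, $\|c\|_\infty\le\eps\to0$ and $\langle y^+,y^-\rangle\to0$. After time $T$,
\[
c=G\,c_{\rm lin}+o(\eps)\quad\text{in }\ell^\infty,
\]
where $c_{\rm lin}$ evolves by (\ref{lin}) from the same data and $G$ is a scalar. The numbers $|G|$, $M_1$ and $M_2$ are bounded above and away from zero.
\end{lemma}

\begin{proof}
First consider (\ref{lin}). The vector $z^\sigma=\exp(i\sigma\hat J_0\int u)y^\sigma$ solves the same equation with $\sJ-\hat J_0$ in place of $\sJ$. For fixed $a\ne0$, the integers $k^2-(k-a)^2$ are distinct. Bessel's inequality, applied to $u$ cut off at time $t$, therefore gives
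\[
\Big\|\int u\,(\sJ-\hat J_0)z^\sigma(t_0)\Big\|_2\le C_T\|\hat J\|_1\eps .
\]
By Gronwall's inequality, $\|z^\sigma(t)-z^\sigma(t_0)\|_2\le C\eps$. Hence $\|c^1_{\rm lin}\|_2^2-\|c^2_{\rm lin}\|_2^2=4\,\mathrm{Re}\langle y^+,y^-\rangle\to0$ uniformly in time. The sum of these two masses is conserved.

Now put $G_\alpha=\exp\int(\gamma-2\kappa M_\alpha)$ and $d^\alpha=c^\alpha/G_\alpha$. As in (\ref{first}),
\[
d^\alpha=c^\alpha(t_0)-i\int u\,\frac{G_{3-\alpha}}{G_\alpha}\,\sJ\,d^{3-\alpha}+E^\alpha,\qquad\|E^\alpha\|_2\le C\eps^{3/2},\quad\|E^\alpha\|_\infty\le C\eps^{5/2}.
\]
Let $D=\|d-c_{\rm lin}\|_2+|\int(M_1-M_2)|$. Then $|G_1/G_2-1|\le CD$ and $|M_1-M_2|\le CD+o(1)$. It follows that $D\le C\int D+o(1)$, so $D\to0$. The same integral equation in $\ell^\infty$ now gives $\|d-c_{\rm lin}\|_\infty=o(\eps)$. Take $G=G_1$.
\end{proof}

Next we reshape the spectrum near a caustic. Call a sequence of integer pairs $(P,Q)$ and widths $Z\to\infty$ \emph{admissible} if, for each $(a,b)\in\Z^2$, either $aP+bQ=0$ eventually or $|aP+bQ|/Z\to\infty$.

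\begin{lemma}\label{focus}
Fix an admissible sequence and finitely supported vectors $F^\pm$. There are protocols of strength at most $1$ and of fixed duration, starting at any prescribed times, with the following property. Let $X=P$ or $X=Q$, and let the data for (\ref{lin}) satisfy
\[
\|y^\sigma\|_\infty\le C_0,\qquad\sup_{|j|>Z}|y^\sigma_{X+j}|\to0,\qquad y^\sigma_{X+j}\to\mu_\sigma e^{-i\sigma jx_*}\ \text{for each }j .
\]
Then the final values satisfy
\[
\limsup\,\sup_j|y^\sigma_{X+j}-\mu_\sigma F^\sigma_j|\le CC_0 ,
\]
where $C$ does not depend on $F^\pm$.
\end{lemma}

The error is thus negligible when $F^\pm$ is large. Step 1 below follows the standard approach to resonant quantum control~\cite{JS,Chambrion}.

\begin{proof}
\emph{Step 1: the available transformations.} Define $(L_\omega)_{jj'}=\hat J_{j-j'}$ if $j^2-j'^2=\omega$, and $0$ otherwise. For odd $\omega>0$ and $|z|\le1/2$, the function $f(t)=1+ze^{-i\omega t}+\bar ze^{i\omega t}$ is nonnegative. The time average of $f\sJ$ is
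\[
H=L_0+zL_\omega+\bar zL_\omega^* .
\]
Fix $K\ge2$ and allow $\omega\le2K-1$. Consider finite products of the operators $e^{-i\sigma\tau H}$, $\tau>0$, acting on both sectors $\sigma=\pm$. They preserve the window $|j|\le K$. Outside it they act unitarily on each pair $\{j,-j\}$, so there they increase the supremum norm by a factor of at most $\sqrt2$.

Inside the window the products form a semigroup in a compact group. Its closure is therefore a Lie group, whose algebra contains every $i\sigma H$, and hence every $i\sigma(zL_\omega+\bar zL^*_\omega)$. The operator $L_\omega$ only links indices of opposite parity. In the variables $\sigma^jy^\sigma_j$ these generators become $i(zL_\omega+\bar zL^*_\omega)$ in both sectors.

The generators preserve the subspaces of vectors that are even and odd under $j\to-j$. These have levels $|j|=0,\dots,K$ and $|j|=1,\dots,K$. For $k\ge1$, $L_{2k+1}$ links the levels $k$ and $k+1$ with coefficient $\hat J_1\pm\hat J_{2k+1}$, which is nonzero by (\ref{Jk}). The link from $0$ to $1$ has coefficient $\sqrt2\hat J_1$. All other entries of $L_{2k+1}$ join distinct levels not exceeding $k$.

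By induction on $k$, the generated algebra projects onto $\mathfrak{su}(K+1)$ and onto $\mathfrak{su}(K)$. These algebras are simple and not isomorphic, so by Goursat's lemma it is their direct sum. Thus any $V\in SU(K+1)\times SU(K)$, applied to both vectors $\sigma^jy^\sigma_j$, can be approximated by the products.

\emph{Step 2: the choice of $V$.} In these variables the incoming profiles are $e^{-ij\xi_\sigma}$, with $\xi_+=x_*$ and $\xi_-=\pi-x_*$. These are distinct points of $(0,\pi)$. So the two even parts $\cos j\xi_\sigma$ have Gram matrix $K\,\mathrm{Id}+O(1)$ on the window, and so do the two odd parts.

For large $K$, subtract from the first Gram matrix that of the even parts of $\sigma^jF^\sigma_j$. The difference is positive and has norm at most $2K$. Choose two orthonormal even vectors with entries $O(K^{-1/2})$, supported in the window beyond the supports of $F^\pm$ and their reflections. Discrete Fourier vectors will do. Combine them by the square root of the difference, and add the results to the even parts of $\sigma^jF^\sigma_j$. The added entries are bounded by an absolute constant.

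The new pair has the same Gram matrix as the incoming one, so a unitary map carries one to the other. Its determinant can be set to $1$ on the orthogonal complement. Doing the same for the odd parts gives $V$ with
\[
\|Ve^{-ij\xi_\sigma}-\sigma^jF^\sigma_j\|_\infty\le C .
\]
Fix a product that approximates $V$ well. It has the asserted effect on the sequence $y^\sigma_{X+j}$, indexed by $j$.

\emph{Step 3: realization around $P$ and $Q$.} Let $\beta(t)$ be $(2+\cos2Pt+\cos2Qt)^p$, normalized to have mean $1$. By Jensen's inequality, $\beta\le2^p$. The base of this power is at least $4-\delta^2$ on $S_\delta$, and at most $4-2\delta^2$ where $|e^{2iXt}-1|\ge2\delta$. By (\ref{bohr}), for each fixed $a$ the mean $\beta_a$ of $\beta e^{2iaXt}$ tends to $1$ as $p\to\infty$, uniformly in $P,Q$.

For each factor $e^{-i\sigma\tau H}$, apply $u=\tau\beta f/(2\pi n)$ during $n$ periods $2\pi$. Let $H'$ be the mean of $\beta f\sJ$. Its entries are bounded by $2|\hat J_{k-l}|$. The propagator over one period is $1-i\sigma\tau H'/n+O(n^{-2})$. Over $n$ periods it is $e^{-i\sigma\tau H'}+O(1/n)$. These bounds hold in the operator norm of $\ell^\infty$, uniformly in $P,Q$.

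Fix $p$ and $j-j'$, and let $|j'|\le Z$, so that $j^2-j'^2=O(Z)$. The function $\beta$ has finitely many frequencies $2(aP+bQ)$. By (\ref{gal}) and admissibility, eventually
\[
H'_{X+j,X+j'}=\beta_{j-j'}H_{jj'} .
\]
After the shift by $X$, the norm of $H'-H$ on vectors supported in $|j|\le Z$ is therefore at most
\[
2\sum_a|\hat J_a|\,|1-\beta_a|+o(1).
\]
The operators $H$ preserve this support, and the data outside it tend to zero. Choose $p$ large, and then $n$ so large that $u\le1$ and the $O(1/n)$ errors are small. Duhamel's formula shows that the product of Step 2 is realized with any required accuracy.
\end{proof}

\section{On vortex creation with prescribed charges}\label{vortex}

Symmetry limits what any protocol can do. Even data stay even, so they cannot acquire a charge. Data with $\psi_1=\pm\psi_2$ keep this relation, so they can only acquire equal charges. An arbitrarily small generic asymmetry removes all restrictions.

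\begin{theorem}\label{main}
Let $\gamma,\Gamma>0$, and let $J$ be as in Sec.~\ref{model}.

(i) Suppose the initial state $\psi\in H^1$ satisfies
\begin{equation}\label{nd}
|\phi_+(x_*)|\ne|\phi_+(-x_*)|,\qquad\phi_-(x_*)\phi_-(-x_*)\ne0 .
\end{equation}
Then there is $J_*<\infty$ such that, for every $J_0\ge J_*$ and every $(m,n)\in\Z^2$, some protocol with values in $\{0,J_0\}$ and finitely many switchings leads to $(m,n)$. The threshold $J_*$ does not depend on $(m,n)$.

(ii) If instead $\psi_1=\pm\psi_2$ and $|\psi_1(x_*)|\ne|\psi_1(-x_*)|$, the same holds for all pairs $(m,m)$, and no other pair can be reached.

Each protocol still leads to the same pair after sufficiently small changes of the switching times, and of the initial state and $J$ in $H^1$.
\end{theorem}

Condition (\ref{nd}) is open and dense. For example, take $\psi_\alpha=\rho(1+\beta_\alpha\sin kx)$ with real $\beta_\alpha$ and $\sin kx_*\ne0$. Part (i) applies whenever $|\beta_1|\ne|\beta_2|$, however small these numbers are. The initial state written in~\cite{Ramaniuk} has $\beta_1=\beta_2\ne0$ and falls under (ii). A vortex in only one ring thus requires some additional difference between the rings.

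\begin{proof}
We use the following \emph{cycle}. Apply the pulse of Lemma~\ref{kick}, with $A=N/v$ and $\eta=1/N$. Then apply the protocol of Lemma~\ref{focus}, with $F^\pm$ proportional to a large fixed number $\Lambda$. Then switch the coupler off.

In each use below, Lemma~\ref{caustic} gives $\|c\|_\infty=O(\eps_N)$ after the pulse. Also $\langle y^+,y^-\rangle\to0$. Indeed, up to $O(1/N)$ it is a sum of at most four Fourier coefficients of $e^{-2iAJ}$ times fixed $H^1$ functions, and these are $O(N^{-1/3})$. So Lemma~\ref{clamp} applies. In units of $G\eps_N$, the final amplitudes are those prescribed by Lemma~\ref{focus}, with an error bounded independently of $\Lambda$.

Suppose the prescribed amplitudes have a strictly largest modulus in each ring. For large $\Lambda$, and then large $N$, Theorem~\ref{select} shows that these two modes win. Below, $e_j$ denotes the unit vector at index $j$. We first prove (i), allowing general protocols until Step 4.

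\emph{Step 1: leaving the initial state.} By (\ref{seed}), the profile near $k=\chi N$ has coefficients $\mu_{\sigma,\chi}=\phi_\sigma(\sigma\chi x_*)$. Reflecting $x$ if necessary, assume $|\mu_{+,-}|>|\mu_{+,+}|$. Take $P=Q=N$, and let $Z/N\to0$ so slowly that the normalized amplitudes tend to zero for $||k|-N|>Z$.

Lemma~\ref{focus} applies to the part of the spectrum with $k\ge0$. It also applies to the mirror image of the other part, since (\ref{lin}) commutes with $k\to-k$. So the prescribed value of $y^\sigma$ at $\chi(N+j)$ is $\mu_{\sigma,\chi}F^\sigma_j$. Choose
\[
F^+=\Lambda(e_1+e_0)/\mu_{+,-},\qquad F^-=\xi\Lambda(e_1-e_0)/\mu_{-,-},
\]
with a small $\xi>0$. The first ring gets $(1+\xi)\Lambda$ at $k=-N-1$, and the second gets $(1+\xi)\Lambda$ at $k=-N$. All other prescribed moduli are below $\Lambda$. The cycle therefore leads to $(-N-1,-N)$ for all large $N$.

\emph{Step 2: changing the charges.} Fix integers $j_1,j_2$ and $\Delta$, with $\vartheta=\Delta x_*\notin\frac\pi2\Z$. Let $(P,Q)$ be admissible with $Z=3N$. We claim that eventually a cycle leads
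\begin{equation}\label{hop}
\text{from}\quad\rho\,\big(e^{i(P-N-\Delta)x},\,e^{i(Q-N)x}\big)\quad\text{to}\quad(P+j_1,\,Q+j_2).
\end{equation}
By Lemma~\ref{kick}, its strength is bounded by a number $U_N\ge1$ that does not depend on $P,Q$.

By Lemma~\ref{caustic}, the wave in the first ring produces the profile required by Lemma~\ref{focus} around $P$, with $\mu_\sigma=\rho e^{-i\sigma\vartheta}/2$. The wave in the second ring produces it around $Q$, with $\mu_\sigma=\sigma\rho/2$.

If $P=Q$, the total coefficient $\mu_\sigma=\rho(e^{-i\sigma\vartheta}+\sigma)/2$ is nonzero. The choice $F^\sigma=\Lambda(e_{j_1}+\sigma e_{j_2})/(2\mu_\sigma)$ prescribes $c^1=\Lambda e_{P+j_1}$ and $c^2=\Lambda e_{Q+j_2}$.

Otherwise $|P-Q|\to\infty$. Put $\varsigma=\mathrm{sgn}\cos\vartheta$ and $F^\sigma=(\Lambda/\rho)(e^{i\sigma\vartheta}e_{j_1}+\varsigma e_{j_2})$. Adding the two contributions gives
\begin{align*}
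c^1&=\Lambda\,\big(e_{P+j_1}+|\cos\vartheta|\,e_{P+j_2}+i\sin\vartheta\,e_{Q+j_1}\big),\\
c^2&=\varsigma\Lambda\,\big(e_{Q+j_2}+|\cos\vartheta|\,e_{Q+j_1}-i\sin\vartheta\,e_{P+j_2}\big).
\end{align*}
The desired modes are strictly the largest, also when $j_1=j_2$. This proves (\ref{hop}).

Protocols can be joined at any pair $(m',n')$ with $|m'|\ne|n'|$. Indeed, by (\ref{pw}) the relative phase of the rings then rotates. After a suitable wait the state is arbitrarily close to $\rho(e^{im'x},e^{in'x})$, up to an irrelevant common phase. The next protocol succeeds because basins are open. Joining Step 1 to (\ref{hop}), with $P=Q=0$ and $\Delta=1$, reaches any fixed pair $(j_1,j_2)$ at some finite strength.

\emph{Step 3: one strength for all pairs.} Let $U(m,n)\in[0,\infty]$ be the infimum of the strengths of protocols that lead to $(m,n)$ from some state $\rho(e^{im'x},e^{in'x})$ with
\begin{equation}\label{pred}
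|m'|\ne|n'|,\qquad|m'|+|n'|<|m|+|n| .
\end{equation}
We claim that $U$ is bounded outside a finite set. If not, take distinct pairs with $U(m,n)\to\infty$. Pass to a diagonal subsequence along which each integer combination $am+bn$ is eventually constant or tends to $\pm\infty$.

The vectors $(a,b)$ of the first kind form a subgroup of $\Z^2$ with torsion-free quotient, hence a direct summand. On this subgroup the constant value can therefore be written as $aj_1+bj_2$, with fixed integers $j_1,j_2$. Put $P=m-j_1$ and $Q=n-j_2$. Every combination $aP+bQ$ now vanishes eventually or diverges. Exchanging the rings and reflecting $x$ if necessary, we may assume $P\to+\infty$.

Choose $\Delta>|j_1|+|j_2|$ with $\Delta x_*\notin\frac\pi2\Z$. Of any two consecutive integers, at least one has the latter property. Let $N\to\infty$ so slowly that $Z=3N$ is admissible and $U_N<U(m,n)$. The pair $m'=P-N-\Delta$, $n'=Q-N$ eventually satisfies (\ref{pred}). Indeed, $P-Q-\Delta$ and $P+Q-2N-\Delta$ are nonzero, and
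\[
|m'|+|n'|\le P+|Q|-\Delta<|m|+|n| .
\]
Then (\ref{hop}) gives $U(m,n)\le U_N$, a contradiction.

The finitely many remaining pairs are reached by Step 2. Induction on $|m|+|n|$ now reaches all pairs with strength at most some $J_*$.

\emph{Step 4: on--off switching.} Let $J_0\ge J_*$, and let $u$ be one of these protocols, with solution $\psi$. Divide time into short cells. In each cell, switch on at strength $J_0$ for just long enough to match the integral of $u$. The resulting $\tilde u$ converge weakly-$*$ to $u$ as the cells shrink.

The function $t\mapsto e^{-it\partial_x^2}J\psi_\alpha(t)$ is continuous in $H^1$. Its integral against $\tilde u-u$ thus tends to zero, uniformly in the upper limit. By Duhamel's formula and Gronwall's inequality, the final states converge in $H^1$. Openness of the basins completes (i). Together with continuous dependence it also proves the last assertion of the theorem.

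For (ii), only one sector $\sigma$ is occupied, and this is preserved. Reflect so that $|\mu_{\sigma,-}|>|\mu_{\sigma,+}|$. Step 1 with $F^\sigma=\Lambda e_0$ leads to $(-N,-N)$. A cycle with $P=Q$ and $F^\sigma=\Lambda e_j$ leads from $\rho e^{i(P-N)x}(1,\sigma)$ to $(P+j,P+j)$, since now $\mu_\sigma=\rho$. There is no relative phase to adjust when protocols are joined. Taking $P=0$ reaches every $(j,j)$. The argument of Step 3, with $P=m\to+\infty$, $j=0$ and predecessor $(m-N,m-N)$, bounds the strength. Step 4 is unchanged.
\end{proof}

\section{Remarks on experimental realization}\label{exper}

The scheme needs a switchable coupler, such as the one proposed in~\cite{Ramaniuk}. Only the switching times depend on the desired charges. They also depend on the initial state, as they must, because reflecting that state reverses both final charges.

A threshold in strength is unavoidable. Near the uniform state, Step 1 of the proof of Theorem~\ref{select} shows that the uncoupled time-$T$ map halves $D+\||k|c\|_2$ in each ring. Coupling of strength $J_0$ changes the state over this time by $O(J_0)$ in $H^1$. For small $J_0$, therefore, no protocol leaves this neighborhood, and no vortex appears.

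The proof gives no numerical value of $J_*$ and no bound on the number of switchings. Both may be large. In particular, we do not claim that the value $J_0=5$ simulated in~\cite{Ramaniuk} suffices for all charges, and we do not use or prove the limit cycles observed there. Condition (\ref{nd}) is sufficient, and we do not claim that it is necessary.

\section{Conclusions}

We have proved that one immobile coupler of fixed strength, switched on and off, can create stable vortices with any two prescribed charges in rings with linear gain and nonlinear loss. Mode competition amplifies an arbitrarily small generic asymmetry of the initial state, and stroboscopic switching keeps the required strength bounded as the charges grow. The smallest sufficient strength and the shortest protocols remain to be found.

\end{document}
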